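\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{Undecidability of rational points on symmetric squares of subvarieties of abelian varieties over function fields}
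\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field and $X$ a subvariety of a constant abelian variety over $K$. The set $X(K)$ is described by Frobenius orbits and can be computed. We show that no effective description exists for the symmetric square $X^{(2)}$. Over every global function field, it is undecidable whether a smooth subvariety of a fixed isotrivial abelian variety has a point of degree at most two. Over a suitable $K$ of each characteristic, the question is undecidable for constant subvarieties. We also show that Hilbert's tenth problem over $K$ is undecidable for smooth projective varieties with a finite morphism to an abelian variety. Hence no effectively verifiable obstruction accounts for the absence of rational points in these classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=\F(D)$ be the function field of a curve over a finite field $\F$ of characteristic $p$, and let $X$ be a closed subvariety of an abelian variety $A/K$. This paper concerns the $K$-rational points of the symmetric square $X^{(2)}$, and whether descent, or any other finite procedure, can determine if there are any.

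We first recall the situation for $X$ itself. The Mordell--Lang conjecture over $K$ is a theorem of Hrushovski \cite{Hr}. For constant $A$, Moosa and Scanlon \cite{MS} showed that $X(K)$ is a finite union of translates of sums of Frobenius orbits and subgroups. Bell, Ghioca and Moosa made this effective, and gave an algorithm deciding whether $X(K)$ is empty \cite[Theorem A and Corollary 1.2]{BGM}. On the adelic side, Poonen and Voloch \cite{PV} proved that the Brauer--Manin condition cuts out $X(K)$ for a large class of nonisotrivial $X$, and Creutz and Voloch \cite{CV} determined the adelic points of a constant curve that survive Frobenius descent.

Berg and Voloch \cite{BV} extended the last result to $C^{(2)}$ for a constant curve $C$ of gonality at least five. They noted that their conclusions fail for bielliptic curves, and raised the problem of higher dimensional subvarieties. For a nonhyperelliptic curve, $C^{(2)}$ again lies in an abelian variety, so the results above apply to it. This is no longer so when $\dim X\ge2$. One can still compute $X(L)$ for each quadratic extension $L/K$, and one might hope to treat all $L$ together, as is possible for curves. We show that this cannot be done.

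\subsection{Results for symmetric squares in higher dimension}

\begin{theorem}\label{thm: main}
Let $K$ be any global function field and let $\cS\subset\N$ be recursively enumerable. There are an isotrivial abelian variety $A/K$ and a computable sequence of smooth, geometrically irreducible, closed subvarieties $X_m\subset A$, all of the same dimension and containing no positive dimensional coset, such that
\[ X_m^{(2)}(K)\ne\emptyset \iff m\in\cS. \]
In particular, for a suitable $A$, no algorithm decides whether a smooth subvariety of $A$ has a point of degree at most two over $K$.
\end{theorem}

The degree two is optimal. A power of Frobenius descends to the abelian variety that we construct, so \cite[Theorem A]{BGM} decides the existence of points of degree one on its subvarieties. The problem remains undecidable for constant subvarieties, which are the setting of \cite{BV}.

\begin{theorem}\label{thm: constant}
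For every prime $p$ there are a global function field $K=\F(D)$ of characteristic $p$ and an abelian variety $A/\F$ such that no algorithm decides, given a closed subscheme $X\subset A$ over $\F$, whether $X^{(2)}(K)$ is empty.
\end{theorem}

Some condition on $K$ is needed here, since if $D(\F)\neq\emptyset$ then $X^{(2)}(K)$ is empty exactly when $X^{(2)}(\F)$ is. Our last theorem shows that a closed immersion cannot be replaced by a finite morphism in the effective Mordell--Lang theorem.

\begin{theorem}\label{thm: finite}
For every global function field $K$ there is an isotrivial abelian variety $A/K$ such that no algorithm decides, given a smooth, projective, geometrically irreducible $V/K$ with a finite morphism $V\to A$, whether $V(K)$ is empty.
\end{theorem}

The consequences for descent obstructions and height bounds are discussed in \S\ref{subsec: descent}.

\subsection{The method and earlier work}
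Hilbert's tenth problem for arbitrary varieties over $K$ is undecidable by work of Pheidas \cite{Ph}, Videla, Shlapentokh and Eisentr\"ager; see \cite{Ei}. Those proofs use unknowns ranging over all of $K$, and define the relation $y=x^{p^s}$ between any two of them. Pheidas does this with Artin--Schreier equations, and Pasten \cite{Pa} with conditions that certain products be squares; see also \cite{Da}. Each use of the relation requires its own field extensions. A quadratic point provides only one extension.

We start from the bielliptic curves that are the exceptions in \cite{BV}. In \S\ref{sec: orbits} we construct such a curve for which, apart from controlled exceptions, the field of definition of a quadratic point determines its Frobenius orbit. This gives a single unknown point $z$ on an elliptic curve, together with its Frobenius images. In \S\ref{sec: arithmetic} we encode $\cS$ by the integrality of finitely many rational functions at powers of $p$. In \S\ref{sec: squares} we store the values of these functions as the coordinates of $z$ in a Mordell--Weil group of large rank.

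Twists of constant elliptic curves were first used for undecidability by Denef \cite{De}. The congruence (D2) of \S\ref{sec: arithmetic} is a standard tool in this subject, and Dong \cite{Do} proved a related undecidability theorem for linear equations over $\Z[t^{\pm1}]$ with monomial constraints. The first step of Lemma \ref{lem: product} adapts a problem from the 1998 IMO shortlist: $2^n-1$ divides a number $y^2+9$ only if $n$ is a power of two.

\section{Notation and Background}

Throughout, $\N$ contains $0$. A variety over $K$ is \textsf{constant} if it is obtained by base change from $\F$, and \textsf{isotrivial} if over $\overline K$ it is obtained by base change from $\Fbar$. Curves are smooth, projective and geometrically irreducible. We use Castelnuovo's inequality \cite[Theorem 3.11.3]{St}: a function field generated by subfields of genera $g_1,g_2$ and indices $n_1,n_2$ has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.

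\subsection{Quadratic points}\label{subsec: quadratic}
A \textsf{quadratic point} is a point over an extension of $K$ of degree at most two, possibly inseparable. Let $\iota$ be an involution of a projective $K$-scheme $Y$. Every $K$-point of $Y/\iota$ lifts to a quadratic point of $Y$. Indeed, each element of the residue field of a point above it satisfies a quadratic equation over $K$, and every finite extension of $K$ is simple. In particular, $X^{(2)}(K)\neq\emptyset$ if and only if $X$ has a quadratic point.

\subsection{Twists of a supersingular elliptic curve}
Fix an elliptic curve $E_0/\F_p$ with $p+1$ rational points. Its Frobenius endomorphism $F$ satisfies $F^2=-p$, and we put
\[ Q=p^2=F^4. \]
For odd $p$ write $E_0\colon y^2=c(x)$, and for $p=2$ take $E_0\colon y^2+y=x^3$. Both $F$ and $x$ are defined on every quadratic twist of $E_0$, and $x(Fa)=x(a)^p$. The next lemma is due to Tate and Shafarevich \cite{TS} and, for $p=2$, to Elkies \cite{El}. We recall the argument.

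\begin{lemma}\label{lem: rank}
The quadratic twists of $E_0$ over $\F_p(t)$, and hence over $K$, have unbounded rank.
\end{lemma}

\begin{proof}
Let $n$ be odd and $d=p^n+1$, and let $J$ be the Jacobian of the hyperelliptic curve $y^2+y=t^d$. This curve is a quotient of the Hermitian curve $w^d=4t^d+1$, or of $w^{2^n}+w=t^d$ if $p=2$. So the $2n$th power of Frobenius acts on $H^1(J)$ as $-p^n$. Each faithful character of $\mu_d$ occurs once in $H^1(J)$, and Frobenius permutes these eigenspaces in cycles of length $2n$. Each cycle contributes a factor $U^{2n}+p^n$ to the characteristic polynomial, and this is divisible by $U^2+p$. By Tate's theorem \cite{Ta}, $\Hom_{\F_p}(J,E_0)$ has rank at least $\varphi(d)/n$. This is the rank of the corresponding twist.
\end{proof}

\subsection{The trace to a lattice}\label{subsec: lattice}
Let $E/K$ be a quadratic twist of $E_0$, possibly trivial, and identify it with $E_0$ over a separable extension $K'/K$ of degree at most two. Let $\cK=\Fbar K'$ and let $g$ be its genus. For an extension $L/K$ of degree two, put $\cL=\cK L$. We regard a point $a\in E(L)\subset E_0(\cL)$ as a map to $E_0$ from the curve with function field $\cL$. It is constant exactly when it is torsion. Otherwise $a=F^ea^{\sep}$ for a unique $e\geq0$ and a unique separable map $a^{\sep}$. If $L/K$ is separable then $a^{\sep}\in E(L)$, because $F$ is purely inseparable and $\cL/L$ is separable.

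The group $\Gamma_0=E_0(\cK)/E_0(\Fbar)$ is a lattice with Euclidean norm $\|a\|=\sqrt{\deg a}$. It is torsion free over the geometric endomorphism ring of $E_0$, and $\|Fa\|=\sqrt p\,\|a\|$. Put $\Gamma=\frac12\Gamma_0\subset\Gamma_0\otimes\Q$ and define
\[ \tau=\tfrac12\Tr_{L/K}\colon E(L)\longrightarrow\Gamma, \]
where the trace is multiplication by two if $L/K$ is inseparable. This homomorphism commutes with $F$ and extends the natural map $E(K)\to\Gamma$. We write $\Aut(E_0)$ for the finite group of geometric automorphisms of $E_0$ fixing the origin.

\section{Frobenius Orbits of Quadratic Points}\label{sec: orbits}

In this section we construct two kinds of covers of $E$. The quadratic points of the first lie over a known Frobenius orbit. Those of the second lie over an orbit that depends on the quadratic field.

\subsection{A cyclic cover of odd degree}
Choose $\ell\in\{3,5\}$ different from $p$, so that $p^4\equiv1\pmod\ell$, and an irreducible quartic $f_1\in\F_p[x]$. Let $B_0\to E_0$ be the cover $w^\ell=f_1(x)$. For a nonconstant $P\in E(K)$, let $B_P\to E$ be its twist $w^\ell=f_1(x)/f_1(x(P))$.

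\begin{lemma}\label{lem: cyclic}
The points $Q^jP$, $j\in\N$, lift to $B_P(K)$. If $L/K$ is separable of degree two and a nonconstant $a\in E(L)$ lifts to $B_P(L)$, then $\deg a^{\sep}$ is bounded independently of $L$ and $a$. Consequently there is a finite set $S_P\subset\Gamma$ such that $\tau(a)\in F^{\N}S_P$ for all such $L$ and all $a\in E(L)$ that lift to $B_P(L)$.
\end{lemma}

\begin{proof}
The first statement follows from $f_1(x(Q^jP))=f_1(x(P))^{p^{4j}}$.

For the second, let $\cL_0=\cK(a^{\sep})$ and let $n$ be the degree of $a^{\sep}$ on the curve of $\cL_0$. Castelnuovo's inequality gives $2g(\cL_0)-2\le4n+4g$. The function $f_1(x)$ has eight simple zeros on $E_0$. Since $\ell$ is prime to $2p$, the ramification index of $a^{\sep}$ above these zeros is divisible by $\ell$, except at the zeros and poles of $f_1(x(P))$. The number of exceptions is bounded in terms of $P$. By the Hurwitz formula,
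\[ 2g(\cL_0)-2\ge 8n(1-1/\ell)-O(1)\geq 16n/3-O(1), \]
so $n$ is bounded. Thus $a^{\sep}$ has bounded height, and so does its trace. Finally $\tau(a)=F^e\tau(a^{\sep})$, and $\tau$ vanishes on constant points.
\end{proof}

\subsection{A bielliptic curve}
Define a double cover $C_0\to E_0$ over $\F_p$ as follows. For odd $p$, take $d$ to be a large multiple of $6p$ and let $C_0$ be given by
\[ w^2=f(x),\qquad f=c(x)^{d/3}+x^{p^6}-x+1. \]
Then $f$ is monic of degree $d$, $f'=-1$, and $f\equiv1\pmod c$. For $p=2$, take $d\geq5$ odd and let $C_0$ be given by
\[ w^2+w=f(x),\qquad f=x^{-1}+(x+1)^{-3}+x^d. \]
The genus of $C_0$ tends to infinity with $d$. We fix $d$ so that $g(C_0)\ge2g+5$.

Let $C\to E$ be the twist given by the same equation for $w$. The points of $C_0$ above the origin are $\F_p$-rational and are fixed by $(a,w)\mapsto(-a,w)$, so $C(K)\ne\emptyset$. Since $f(x(Fa))=f(x(a))^p$, the fibers of $C$ above a nonconstant point $a$ and above $Fa$ are isomorphic.

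\begin{lemma}\label{lem: base}
Suppose that $[L:K]=2$ and that a nonconstant $a\in E(L)$ lifts to $C(L)$. Then $L/K$ is separable, $[\cL:\cK]=2$, and $a\in E(K)$.
\end{lemma}

\begin{proof}
Let $n=\deg a^{\sep}$. The map $a^{\sep}$ factors through $C_0$, so $n\ge2$ and $g(\cL)\ge1+n(g+2)$. In particular $g(\cL)>g$, which gives the first two assertions. If $a^{\sep}\notin E_0(\cK)$, then Castelnuovo's inequality gives $g(\cL)\le2g+2n-1$, a contradiction. So $a$ is defined over $L\cap\cK=K$.
\end{proof}

\begin{lemma}\label{lem: unique}
There is an integer $n_0$ with the following property. Let $a,b\in E_0(\cK)$ be nonconstant and separable, with $\deg a>n_0$. If the pullbacks of $C_0\to E_0$ along $a$ and $b$ give the same quadratic extension of $\cK$, then $b=\epsilon a$ in $\Gamma$ for some $\epsilon\in\Aut(E_0)$.
\end{lemma}

\begin{proof}
Put $n=\deg a$. Let $R\subset E_0(\Fbar)$ be the branch locus and let $\omega$ be an invariant differential. Put $\omega_1=a^*\omega$ and $\omega_2=b^*\omega$, and let $Z$ be the set of their zeros, so that $\#Z\le4g$. Outside $Z$ both maps are \'etale. Hence $a^{-1}(R)\setminus Z=b^{-1}(R)\setminus Z$, and for $v$ in this set the cover has the same conductor at $a(v)$ and at $b(v)$. For any finite $R'\subset E_0(\Fbar)$ the Hurwitz formula gives
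\begin{equation}\label{eq: count}
\#\bigl(a^{-1}(R')\setminus Z\bigr)\ge n\,\#R'-6g,
\end{equation}
and similarly for $b$.

Suppose first that $p=2$. The set $R$ consists of the two points with $x=0$, the two with $x=1$, and the origin. The Swan conductors there are $1$, $3$ and $2d-3$, since $dx$ is an invariant differential. These are distinct, so $a(v)=\pm b(v)$ at no fewer than $5n-6g$ points $v$. Also $\deg b\le n+2g$, by \eqref{eq: count} for $b$. If neither $a+b$ nor $a-b$ is constant, then
\[ 5n-6g\le\deg(a+b)+\deg(a-b)=2\deg a+2\deg b\le4n+4g. \]
So we may take $n_0=10g$.

Now let $p$ be odd. Take $\omega=dx/2y$, with dual derivation $\partial$, and regard $f$ as a function on $E_0$. Put
\[ \phi=\frac{\partial f}{f}=-\frac{2y}{f(x)},\qquad \rho=\frac{\partial^2f}{\partial f}=\frac{c'(x)}{y}. \]
The poles of $\phi\,\omega$ are the $2d$ points of $R$, and they are simple with residue one. The function $\rho$ is odd, is regular on $R$, and does not vanish on all of $R$.

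No nonzero translation preserves $R$. Such a translation would change $\phi$ by a constant, and the constant would be zero because the translation has order prime to $p$. But the origin is the only multiple zero of $\phi$.

Let $\theta=\phi(a)\omega_1-\phi(b)\omega_2$. This differential is logarithmic, and its residues vanish outside $Z$. So it has at most simple poles, all in $Z$. Write $\omega_2=u\omega_1$ and $\theta=h\omega_1$, so that
\begin{equation}\label{eq: phi}
\phi(a)=u\,\phi(b)+h.
\end{equation}
Let $v\in a^{-1}(R)\setminus Z$. We take the logarithmic derivative of $\phi(a)/\phi(b)=u+h/\phi(b)$ at $v$. Since $d\phi/\phi=(\rho-\phi)\omega$, the left side gives $\rho(a)\omega_1-\rho(b)\omega_2-\theta$. At $v$ we have $1/\phi(b)=0$ and $d(1/\phi(b))=\omega_2$, so the right side gives $du/u+\theta$. Therefore the differential
\[ \Theta_{r,r'}=\rho(r)\omega_1-\rho(r')\omega_2-2\theta-du/u \]
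vanishes at $v$ when $(r,r')=(a(v),b(v))$.

Each $\Theta_{r,r'}$ has at most simple poles, all in $Z$. So it is zero or has at most $6g$ zeros. Assume $n>6g(2d+1)$. By \eqref{eq: count}, for each $r\in R$ there is an $r'\in R$ with $\Theta_{r,r'}=0$. Apply this to $r$ and $-r$, where $\rho(r)\ne0$, and subtract. We find that $u$ is constant. Then $\Theta_{r,r'}=0$ shows that $h$ is constant as well.

Let $E_1$ be the normalization of the image of $(a,b)$ in $E_0\times E_0$, with projections $\pi_1,\pi_2$. By \eqref{eq: phi}, $\deg\pi_1\le2d$. The curve of $\cK$ therefore maps separably to $E_1$ with degree at least $n/2d>g$, so $E_1$ has genus one. Both $\pi_i$ are \'etale, and $\pi_1^{-1}(R)=\pi_2^{-1}(R)$ by \eqref{eq: phi}. For each $i$, the translations of $E_1$ preserving this set are exactly the deck transformations of $\pi_i$. So $\pi_1$ and $\pi_2$ differ by an automorphism of the curve $E_0$, as required.
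\end{proof}

\subsection{Congruence conditions}
We remove the exceptional points and the automorphisms $\epsilon$ by passing to \'etale covers. Fix linearly independent points $P_0,\dots,P_r\in E(K)$. For positive integers $T$ and $\nu$, put
\[ q=Q^T=F^{4T},\qquad N=q-1. \]
Define $W\subset C\times E$ and $W_i\subset B_{P_i}\times E$ by
\begin{align*}
W&=\{(\tilde a,b):\ \tilde a\text{ lies above }\nu P_0+Nb\},\\
W_i&=\{(\tilde a,b):\ \tilde a\text{ lies above }P_i+Nb\}.
\end{align*}
We call the image of $\tilde a$ in $E$ the \textsf{value} of the point $(\tilde a,b)$.

Over $\overline K$ these are the pullbacks of $C_0$ and $B_0$ under multiplication by $N$. They are connected, because $C_0$ and $B_0$ are ramified covers of $E_0$ of prime degree. So they are isotrivial curves of genus at least two. Since $C$ and $B_{P_i}$ have rational points, $W$ and $W_i$ embed in isotrivial abelian varieties.

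\begin{prop}\label{prop: orbits}
For every sufficiently large $T$ there is a $\nu$ prime to $N$ such that the following hold.
\begin{enumerate}
\item[(a)] Each $q^jP_i$, $j\in\N$, is the value of a point of $W_i(K)$. For each $z\in\nu P_0+NE(K)$ there is a separable $L/K$ of degree two such that each $q^jz$, $j\in\N$, is the value of a point $(\tilde a,b)\in W(L)\setminus W(K)$ with $b\in E(K)$.
\item[(b)] Suppose $[L:K]=2$ and $W(L)\ne\emptyset$. Then $\tau$ maps the values of $W_i(L)$ into $q^{\N}P_i$. It maps the values of $W(L)$ into $q^{\N}z$ for a single $z\in\nu P_0+N\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S\subset\Gamma$ be a finite set containing $0$, the sets $S_{P_i}$, the points $\epsilon P_i$ for $\epsilon\in\Aut(E_0)$, and all elements of $\Gamma_0$ of degree at most $n_0$. We claim that for large $T$, for $\beta,\beta'\in S$ and for $e\in\N$,
\begin{equation}\label{eq: separate}
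F^e\beta\equiv\beta'\pmod{N\Gamma}\quad\Longrightarrow\quad F^e\beta\in q^{\N}\beta'.
\end{equation}
Write $e=4Tj+e'$ with $j\ge0$ and $|e'|\le2T$. According to the sign of $e'$, either $F^{e'}\beta-\beta'$ or $\beta-F^{-e'}\beta'$ lies in $N\Gamma$. Its norm is $O(p^T)$, while $N=p^{2T}-1$. So it is zero, which proves the claim.

The set $F^{\N}S$ meets at most $4T\,\#S$ classes modulo $N\Gamma$. The kernel of the map $\Z/N\to\Gamma/N\Gamma$, $\nu\mapsto\nu P_0$, has bounded order, and $\varphi(N)/T\to\infty$. So we can choose $\nu$ prime to $N$ with $\nu P_0\notin F^{\N}S+N\Gamma$.

In (a), the point $z$ is then nonconstant. Since $g(C_0)>g$, it does not lift to $C(K)$. Take $L$ to be the residue field of the fiber of $C$ above $z$. The assertions follow from Lemma \ref{lem: cyclic} and $q\equiv1\pmod N$.

For (b), let $a$ be a value of $W(L)$. Then $\tau(a)\equiv\nu P_0\pmod{N\Gamma}$, so $a$ is nonconstant. By Lemma \ref{lem: base}, $L/K$ is separable, $a\in E(K)$, and $\cL/\cK$ is the pullback of $C_0\to E_0$ along $a^{\sep}$. By the choice of $\nu$, the element $a^{\sep}$ of $\Gamma_0$ has degree greater than $n_0$.

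Let $a'$ be another value. By Lemma \ref{lem: unique}, after exchanging $a$ and $a'$ if necessary, we have $a'=F^e\epsilon a$ in $\Gamma$ with $e\ge0$ and $\epsilon\in\Aut(E_0)$. Here we use that $F$ normalizes $\Aut(E_0)$. As $\nu$ is prime to $N$, we get $F^e\epsilon P_0\equiv P_0\pmod{N\Gamma}$. By \eqref{eq: separate}, $F^e\epsilon$ is a power of $q$. So we may take $z$ to be a value of least norm. The assertion on $W_i(L)$ follows from Lemma \ref{lem: cyclic} and \eqref{eq: separate}.
\end{proof}

\section{Divisibility and Diophantine Sets}\label{sec: arithmetic}

This section is independent of the geometry. Divisibility and congruences are taken in $\Z[1/p]$, except for those between exponents, which are taken in $\Z$. For $s\in\Z$ put $\br s=Q^s-1$, and let $\Psi_e$ be the $e$th cyclotomic polynomial. We use three elementary facts.
\begin{enumerate}
\item[(D1)] The greatest common divisor of $\br s$ and $\br{s'}$ is $\br{\gcd(s,s')}$. So $\br s\mid\br{s'}$ if and only if $s\mid s'$.
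\item[(D2)] For $s\neq0$ and $j\in\Z$, we have $\br{js}/\br s\equiv j\pmod{\br s}$.
\item[(D3)] If a prime $\ell\ne p$ divides $\Psi_{p^i}(y)$, then $y$ has order $p^i$ modulo $\ell$. So $\ell\equiv1\pmod{p^i}$.
\end{enumerate}

\subsection{Multiplication of exponents}
Fix $n\ge1$. Let $I$ consist of the indices $1,\dots,n$ and the pairs $ij$ with $1\le i\le j\le n$. Consider integers $a,b,c,w$ with $abc\ne0$, and integers $u_\alpha,x_\alpha$ for $\alpha\in I\cup\{0\}$, where $x_0=1$. We attach to them the numbers
\begin{equation}\label{eq: list}
\frac{\br b}{\br a^2},\quad
\kappa_\alpha=\frac{\br{u_\alpha}}{\br a},\quad
\frac{Q^{u_\alpha}-Q^{x_\alpha}}{\br c},\quad
\frac{\kappa_0\kappa_{ij}-\kappa_i\kappa_j}{\br a},\quad
\lambda=\frac{\br w}{\br b},\quad
\Psi_{Q^2}(\lambda)\frac{\br{Q^2c}}{\br b}.
\end{equation}

\begin{lemma}\label{lem: product}
Suppose that all the numbers \eqref{eq: list} lie in $\Z[1/p]$. Then $|a|=p^e$ for some $e$, and each $x_{ij}-x_ix_j$ is either zero or at least $p^{e(e+1)/2}$ in absolute value.
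\end{lemma}

\begin{proof}
We first show that every prime $\ell\ne p$ dividing $b$ divides $c$. Suppose not, and put $b'=\gcd(b,Q^2c)$. By (D1) and the last condition, $\br b/\br{b'}$ divides $\Psi_{Q^2}(\lambda)$. As $\ell\mid b$ and $\ell\nmid b'$, the integer
\[ \Psi_\ell(Q)=1+Q+\dots+Q^{\ell-1} \]
divides $\br b/\br{b'}$. By (D3), all its prime factors are $1$ modulo $Q^2$. This is absurd, since it is $1+Q$ modulo $Q^2$.

The first condition and (D2) give $a\mid b$ and $\br a\mid b/a$. Thus every prime other than $p$ that divides $a$ or $\br a$ also divides $c$. The second and third conditions give $a\mid u_\alpha$ and $c\mid u_\alpha-x_\alpha$. For $\alpha=0$ this shows that $a$ and $c$ are coprime, so $|a|=p^e$.

Let $\ell\neq p$ be a prime dividing $\br a$. By (D2), $a\kappa_\alpha\equiv u_\alpha\equiv x_\alpha\pmod\ell$. The fourth condition then gives $x_{ij}\equiv x_ix_j\pmod\ell$. For $1\le t\le e$ choose a prime factor $\ell_t$ of $\Psi_{p^t}(Q)$. These primes divide $\br a$. By (D3) they are distinct and $\ell_t>p^t$, and the lemma follows.
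\end{proof}

\subsection{Prescribed residues}
In \S\ref{sec: squares} the exponents must lie in a general residue class modulo a large integer $T$. We therefore need the following form of the encoding. For $s\in\Z^k$ write $Q^s=(Q^{s_1},\dots,Q^{s_k})$.

\begin{prop}\label{prop: encode}
Let $\cS\subset\N$ be recursively enumerable. There are rational functions
\[ \Phi_2,\dots,\Phi_r\in\Z\bigl[\xi_1,\dots,\xi_k,(\xi_1-1)^{-1},\dots,(\xi_k-1)^{-1}\bigr] \]
and a set $\mathcal G\subset\Z_{>0}^k$, not contained in a finite union of affine hyperplanes, with the following property. For each $\bar s\in\mathcal G$ there are arbitrarily large $T$, and for each of them a finite system $\Lambda$ of affine linear equations over $\Z$, such that $m\in\N$ lies in $\cS$ if and only if $\Lambda$ has a solution $\sigma\in\Z^k$ with $\sigma_1=m$ and
\[ \Phi_i(Q^{\bar s+T\sigma})\in\Z[1/p]\qquad(2\le i\le r). \]
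\end{prop}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, $\cS$ is the set of first coordinates of the solutions $(y_1,\dots,y_n)\in\Z^n$ of a system of polynomial equations. After adding unknowns, we may assume that these have degree at most two.

Name the coordinates of $s\in\Z^k$ as
\[ h_1,\dots,h_n,\ h_0,\ a,\ b,\ c,\ w,\ u_0,\ \text{ and }\ u_\alpha,v_\alpha,x_\alpha\quad(\alpha\in I). \]
Let the $\Phi_i$ be the rational functions whose values at $Q^s$ are the numbers \eqref{eq: list} and the numbers $\br{v_\alpha}/\br{x_\alpha}$ for $\alpha\in I$.

Let $\mathcal G$ be the set of positive vectors $\bar s$ in which $\bar a\geq p^4$ and $\bar b/\bar c$ are powers of $p$, each $\bar x_i$ is prime to $p$, and $\bar x_{ij}=\bar x_i\bar x_j$. Its Zariski closure is the irreducible variety defined by $x_{ij}=x_ix_j$, which lies in no affine hyperplane.

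Given $\bar s$, let $T$ be a prime with $T\not\equiv1\pmod{Q^2}$ that exceeds $\br{Q^2}$ and all coordinates of $\bar s$. Put $s=\bar s+T\sigma$; no coordinate of $s$ is zero. Write $y_i=(h_i-\bar h_i)/T$ for $0\le i\le n$, so that $y_1=\sigma_1$. Choose integers $t_\alpha$ with $t_\alpha\bar x_\alpha\equiv\bar v_\alpha\pmod T$. The system $\Lambda$ consists of
\begin{equation}\label{eq: linear}
a=p\bar a\,y_0,\qquad v_\alpha=a-\bar a+t_\alpha x_\alpha,\qquad x_i=\bar x_i+Tp\,y_i,
\end{equation}
together with the equations defining $\cS$. In the latter we replace each product $y_iy_j$ by
\[ (x_{ij}-\bar x_ix_j-\bar x_jx_i+\bar x_{ij})/(Tp)^2 \]
and clear denominators. This expression equals $y_iy_j$ whenever $x_{ij}=x_ix_j$.

Suppose that $\sigma$ is a solution for which all $\Phi_i(Q^s)$ lie in $\Z[1/p]$. By Lemma \ref{lem: product} and \eqref{eq: linear}, we have $|a|=p^e>\bar a$, so $e\ge5$. Since $x_\alpha\mid v_\alpha$, each $x_\alpha$ divides the nonzero integer $a-\bar a$. Hence $|x_\alpha|\le2|a|$ and
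\[ |x_{ij}-x_ix_j|\le6a^2<p^{2e+3}<p^{e(e+1)/2}. \]
By Lemma \ref{lem: product}, $x_{ij}=x_ix_j$. So $\sigma_1\in\cS$.

Conversely, let $(y_1,\dots,y_n)$ solve the equations defining $\cS$. Define $x_i$ by \eqref{eq: linear} and put $x_{ij}=x_ix_j$. These integers are prime to $p$. Choose $a=\bar ap^j$ with $j\ge1$ and $p^j\equiv1$ modulo $T\prod x_\alpha$, and define $y_0$ and $v_\alpha$ by \eqref{eq: linear}. Then $x_\alpha\mid v_\alpha$, and all coordinates chosen so far are congruent to those of $\bar s$ modulo $T$.

By (D3) and the choice of $T$, we have $T\nmid\br a$. Choose a positive multiple $c$ of $\br a$ that is prime to $p$ and congruent to $\bar c$ modulo $T$. Choose $b=cp^{j'}$ with $aQ^2\mid p^{j'}$ and $b\equiv\bar b\pmod T$. As $a$, $c$ and $T$ are pairwise coprime, we can choose
\[ u_\alpha\equiv0\pmod a,\qquad u_\alpha\equiv x_\alpha\pmod c,\qquad u_\alpha\equiv\bar u_\alpha\pmod T. \]
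Then $\br a\mid b/a$ and $a\kappa_\alpha\equiv x_\alpha\pmod{\br a}$. So the numbers of the first four kinds in \eqref{eq: list} are integral.

Finally, $M=\br b/\br{Q^2c}$ is a product of numbers $\Psi_{p^i}(Q^c)$ with $p^i>Q^2$. By (D3) its prime factors are $1$ modulo $Q^2$. Thus $T\nmid M$, and $\Psi_{Q^2}$ has a root $\zeta$ modulo $M$ by Hensel's lemma. Choose this root with $b\zeta\equiv\bar w\pmod T$, and put $w=b\zeta$. By (D2), $\lambda\equiv\zeta\pmod M$. So the last two numbers in \eqref{eq: list} are integral too.
\end{proof}

\section{Symmetric Squares of Subvarieties}\label{sec: squares}

\subsection{The construction}
We first prove Theorem \ref{thm: main} without smoothness or irreducibility.

\begin{theorem}\label{thm: core}
Let $\cS\subset\N$ be recursively enumerable. For suitable choices in \S\ref{sec: orbits}, there are a product $\Pi$ of copies of $W,W_0,\dots,W_r$ and a computable sequence of closed subschemes $Y_m\subset\Pi$ such that $Y_m$ has a quadratic point if and only if $m\in\cS$. Each $Y_m$ is defined by homogeneous $\Z$-linear equations in the values of the coordinates.
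\end{theorem}

We make the choices in the following order. Take $\Phi_2,\dots,\Phi_r$ and $\mathcal G$ from Proposition \ref{prop: encode}. By Lemma \ref{lem: rank}, choose $E$ with independent points $P_0,\dots,P_r\in E(K)$, and then choose $C$. Choose $\delta\ge1$ such that
\[ \Gamma\cap\textstyle\sum\Q P_i\subset\delta^{-1}\sum\Z P_i. \]
Let $G\in\Z[\xi]$ be the least common denominator of $\Phi_2^\delta,\dots,\Phi_r^\delta$. It is a product of factors $\xi_j-1$. Put
\[ H_0=G,\qquad H_1=\bigl(1+\kappa(\xi_1+\dots+\xi_k)\bigr)G,\qquad H_i=\Phi_i^\delta G\quad(i\ge2), \]
where the integer $\kappa$ is chosen so that the monomials $1,\xi_1,\dots,\xi_k$ all occur in $H_1$. Write $G=\sum\gamma_e\xi^e$ and $H_i=\sum\eta_{i,e}\xi^e$. Here and below, $e$ runs only over the exponents with nonzero coefficient.

Let $\Sigma\subset\N^k$ be the set of sums of an exponent of $G$ and an exponent of some $H_i$. Choose $t$ with $Q^t>2\sum_e|\gamma_e|\cdot\sum_e|\eta_{i,e}|$ for all $i$. Choose $\bar s\in\mathcal G$ so that the integers $e\cdot\bar s$, for distinct $e\in\Sigma$, differ by at least $t$. This excludes only finitely many affine hyperplanes. Last, take a large $T$ and the system $\Lambda$ from Proposition \ref{prop: encode}, and $\nu$ from Proposition \ref{prop: orbits}. Put $n_0'=\nu$ and $n_i'=N$ for $i\ge1$.

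A \textsf{block} consists of a point of $W$ for each exponent $e$ of $G$ and a point of $W_i$ for each exponent $e$ of $H_i$. We require their values $z_e$ and $\mu_{i,e}$ to satisfy
\begin{equation}\label{eq: block}
\sum_e\gamma_eQ^{e\cdot\bar s}z_e=\sum_{i=0}^rn_i'\sum_e\eta_{i,e}Q^{e\cdot\bar s}\mu_{i,e}.
\end{equation}
Consider a block over an extension $L$ of degree two. By Proposition \ref{prop: orbits}, $\tau(z_e)=U_ez$ and $\tau(\mu_{i,e})=V_{i,e}P_i$, where $U_e,V_{i,e}\in q^{\N}$ and $z$ depends only on $L$. Put
\[ G_U=\sum\gamma_eU_e\xi^e,\qquad H_{i,V}=\sum\eta_{i,e}V_{i,e}\xi^e. \]
Then \eqref{eq: block} gives
\begin{equation}\label{eq: traced}
G_U(Q^{\bar s})\,z=\sum_in_i'\,H_{i,V}(Q^{\bar s})\,P_i.
\end{equation}
The next lemma lets us add exponents of Frobenius without introducing a second field extension.

\begin{lemma}\label{lem: shift}
Suppose $T$ is large. If $(U,V)$ and $(U',V')$ come from two blocks over the same $L$, then $(U',V')=q^h(U,V)$ for some $h\in\Z$.
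\end{lemma}

\begin{proof}
By \eqref{eq: traced} and the independence of the $P_i$, each polynomial $G_{U'}H_{i,V}-G_UH_{i,V'}$ vanishes at $Q^{\bar s}$. Expanding the products, write this polynomial as $\sum c_{e,j}q^j\xi^e$, with $e\in\Sigma$, $j\in\N$ and $|c_{e,j}|<Q^t$. Then
\[ \sum c_{e,j}\,Q^{e\cdot\bar s+Tj}=0. \]
For large $T$ the exponents in this sum differ pairwise by at least $t$. Considering the lowest nonzero term, we see that every $c_{e,j}$ vanishes. So $(G_{U'},(H_{i,V'})_i)$ lies in the kernel of the $\Q$-linear map
\[ M_{U,V}\colon\bigl(G',(H_i')_i\bigr)\longmapsto\bigl(G'H_{i,V}-G_UH_i'\bigr)_i, \]
defined on tuples of polynomials whose exponents are among those of $G$ and of the $H_i$. The tuple $(G_U,(H_{i,V})_i)$ also lies in the kernel. It remains to show that the kernel has dimension one.

Let $M$ be the same map with all $U_e$ and $V_{i,e}$ replaced by $1$. If $(G',(H_i')_i)\in\ker M$, then every $G'\Phi_i^\delta$ is a polynomial, so $G\mid G'$. As $\deg G'\le\deg G$, the tuple is a scalar multiple of $(G,(H_i)_i)$. Thus the integer matrix $M$ has a nonzero minor whose size is one less than the dimension of the source. This minor does not depend on $T$, so it is nonzero modulo $N$ for large $T$. Since $M_{U,V}\equiv M\pmod N$, the same minor of $M_{U,V}$ is nonzero.
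\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: core}]
The scheme $Y_m$ parametrizes finitely many blocks, subject to further equations. We describe each equation by its effect on a point over an extension $L$ of degree two.

Start with a block $\cB_0$, with data $(U,V)$. Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$, and define $\sigma\in\Z^k$ by $V_{1,e_j}=q^{\sigma_j}V_{1,0}$. By Lemma \ref{lem: shift}, any other block has data $q^h(U,V)$; we call $h$ its shift. Given a block of shift $h$ with values $\mu_{i,e}$, we can add a new block with values $\mu'_{i,e}$. The equation $\mu'_{1,0}=\mu_{1,e_j}$ makes the new shift $h+\sigma_j$, and the equation $\mu'_{1,0}=q\mu_{1,0}$ makes it $h+1$. So for any affine form $l$ with coefficients in $\N$, finitely many such steps produce a block $\cB_l$ of shift $l(\sigma)$. We write $\cB_e$ when $l(\sigma)=e\cdot\sigma$. Now impose the following equations.
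\begin{enumerate}
\item For all exponents $e,e'$ of $G$, the value $z_e$ of $\cB_{e'}$ equals the value $z_{e'}$ of $\cB_e$. The same holds for $\mu_{i,e}$ and $\mu_{i,e'}$, for all exponents $e,e'$ of $H_i$.
\item For each equation of $\Lambda$, written as $l=l'$ with coefficients in $\N$, the blocks $\cB_l$ and $\cB_{l'}$ have the same value $\mu_{1,0}$.
\item In $\cB_0$ we have $\mu_{1,e_1}=q^m\mu_{1,0}$.
\end{enumerate}
This defines $\Pi$ and $Y_m$. Only the last equation depends on $m$.

Suppose that $Y_m$ has a quadratic point. By (2) and (3), $\sigma$ satisfies $\Lambda$ and $\sigma_1=m$. By (1), there are integers $c$ and $c_i$ with $U_e=q^{c+e\cdot\sigma}$ and $V_{i,e}=q^{c_i+e\cdot\sigma}$. We have $c,c_0\ge0$, because $0$ is an exponent of $G=H_0$. Put $s=\bar s+T\sigma$. Dividing \eqref{eq: traced} by $G(Q^s)\ne0$ gives
\[ q^cz-\nu q^{c_0}P_0=N\sum_{i\ge1}q^{c_i}\frac{H_i(Q^s)}{G(Q^s)}P_i. \]
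The left side lies in $N\Gamma$, so $\delta\,\Phi_i(Q^s)^\delta\in\Z[1/p]$ for $i\ge2$. No $\delta$th power of a prime divides $\delta$, so $\Phi_i(Q^s)\in\Z[1/p]$. By Proposition \ref{prop: encode}, $m\in\cS$.

Conversely, let $m\in\cS$. Take $\sigma$ from Proposition \ref{prop: encode}, put $s=\bar s+T\sigma$, and let
\[ z^*=\nu P_0+N\sum_{i\ge1}\frac{H_i(Q^s)}{G(Q^s)}P_i\ \in\ \bigoplus_i\Z[1/p]\,P_i. \]
Choose a large integer $c$. In the block $\cB_l$, take the values
\[ z_e=q^{c+l(\sigma)+e\cdot\sigma}z^*,\qquad \mu_{i,e}=q^{c+l(\sigma)+e\cdot\sigma}P_i. \]
They satisfy all the equations. For large $c$, every $\mu_{i,e}$ lies in $q^{\N}P_i$, and every $z_e$ lies in $q^{\N}z$ for a single $z\in\nu P_0+NE(K)$. By Proposition \ref{prop: orbits}(a), they are the values of a quadratic point of $Y_m$.
\end{proof}

\subsection{Smooth subvarieties}
Let $\Delta/\F$ be a Fermat curve of large degree prime to $p$. Its gonality is one less than its degree \cite{Ha}, and we take this to exceed twice the gonality of $D$. Then all quadratic points of $\Delta_K$ are constant, so there are only finitely many. The following Bertini argument is in the style of \cite{KA} and \cite{KV}.

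\begin{lemma}\label{lem: smooth}
Let $\Pi/K$ be smooth, projective and geometrically irreducible of dimension $n\ge1$, and let $Y\subset\Pi$ be closed. One can compute a smooth, geometrically irreducible, closed $X\subset\Pi\times\Delta^{2n+1}$ of dimension $2n$ such that $X(L)$ is in bijection with $Y(L)$ whenever $[L:K]\le2$. If $\Pi=\Pi'\times\PP^M$ and $Y$ is finite over $\Pi'$, one can also make $X$ finite over $\Pi'\times\Delta^{2n+1}$.
\end{lemma}

\begin{proof}
Let $O\subset\Delta^{2n+1}$ be the finite set of quadratic points, and choose a rational point $o\in O$. Let $\mathcal I$ be the ideal sheaf of $Y\times\{o\}$, and let $\mathcal M$ be an external product of very ample line bundles on the factors. For large $j$, the sheaf $\mathcal I\otimes\mathcal M^j$ is globally generated and its sections embed the complement of $Y\times\{o\}$. Let $X$ be the zero scheme of $n+1$ general sections. They can be chosen over the infinite field $K$.

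Since $\dim(\Pi\times O)=n$, the scheme $X$ meets $\Pi\times O$ exactly in $Y\times\{o\}$. This gives the assertion on points. Away from $Y\times\{o\}$, Bertini's theorem shows that $X$ is smooth of codimension $n+1$. At a point of $Y\times\{o\}$, the differentials of the sections span a space of dimension at least $2n+1$, because $\mathcal I$ contains the ideal of $\Pi\times\{o\}$. Linear dependence of $n+1$ of them is therefore a condition of codimension at least $n+1>\dim Y$. So $X$ is smooth there as well. As a complete intersection of ample divisors of positive dimension, it is geometrically connected.

For the last assertion, take $\mathcal M$ to restrict to $\mathcal O(1)$ on $\PP^M$. The fibers of $X$ above $\Pi'\times\{o\}$ are finite. On any other fiber $\PP^M$, our sections restrict onto the space of all forms of degree $j$. Vanishing on a given positive dimensional subvariety imposes at least $j+1$ conditions on such a form. Choosing the forms one at a time, and using $n+1\ge M$, we see that the tuples with infinitely many common zeros have codimension at least $j+1$. So it suffices to take $j\ge\dim(\Pi'\times\Delta^{2n+1})$.

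All the required conditions on the sections can be checked effectively, so $X$ can be found by search.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply Lemma \ref{lem: smooth} to the schemes $Y_m\subset\Pi$ of Theorem \ref{thm: core}, and use \S\ref{subsec: quadratic}. The ambient variety $\Pi\times\Delta^{2n+1}$ does not depend on $m$ and embeds in an isotrivial abelian variety. It is a product of curves of genus at least two, so it contains no positive dimensional coset. For the last statement, take $\cS$ to be nonrecursive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finite}]
The map $W\to E$, $(\tilde a,b)\mapsto b$, is a double cover. Let $\iota$ act on $\Pi$ by the covering involution on every factor $W$ and trivially on the other factors. It preserves values, and hence preserves $Y_m$. Let $Z_m$ be the image of $Y_m$ in $\Pi/\iota$.

If $Z_m(K)\ne\emptyset$, then $Y_m$ has a quadratic point by \S\ref{subsec: quadratic}, so $m\in\cS$. If $m\in\cS$, then Galois conjugation acts as $\iota$ on the point constructed in Theorem \ref{thm: core}, by Proposition \ref{prop: orbits}(a). So $Z_m(K)\ne\emptyset$.

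The quotient $\Pi/\iota$ is finite over the product $\Pi'$ obtained from $\Pi$ by replacing each $W$ with $E$. Embed it in $\Pi'\times\PP^M$ over $\Pi'$, and apply the last assertion of Lemma \ref{lem: smooth} to $Z_m$, with $\cS$ nonrecursive.
\end{proof}

\subsection{Constant subvarieties}
To obtain constant examples we pass to the total space of $Y_m$ over $D$. We must then control the quadratic points of $D$ itself.

\begin{proof}[Proof of Theorem \ref{thm: constant}]
Take $\cS$ nonrecursive, and choose $E$ and $P_0,\dots,P_r$ over $\F_p(t)$. Pass to a finite separable extension over which $E\simeq E_0$ and every $f_1(x(P_i))$ is an $\ell$th power. By weak approximation, choose a further separable cubic extension in which all places of degree at most two are inert and some place is totally ramified. Call the resulting field $K=\F(D)$. Then $D$ has no point over the quadratic extension of $\F$. Over $K$ we have $B_{P_i}\simeq B_0$, and each $P_i$ is a map $D\to E_0$ that factors through $B_0$. In particular $g(D)\ge2$.

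Every quadratic point $\beta\in D(L)$ is nonconstant. Suppose that $\beta$ is not defined over the perfect closure $K^{\perf}$. Then $L=K(\beta)$ is separable over $K$, and $P_0\circ\beta$ lifts to $B_0(L)$. By Lemma \ref{lem: cyclic}, the separable degree of $\beta$ is bounded. By Castelnuovo's inequality, so is the genus of $L$. Choose $C_0$ of genus larger than this bound, and carry out the construction of Theorem \ref{thm: core}.

Let $X_m$ be the closed subscheme of
\[ D\times\prod(C_0\times E_0)\times\prod(B_0\times E_0) \]
defined by the equations of $W$, $W_i$ and $Y_m$, where $P_i$ is now evaluated at the coordinate in $D$. It is defined over $\F$, it lies in a fixed abelian variety over $\F$, and its generic fiber over $D$ is $Y_m$. If $m\in\cS$, then $(X_m)_K$ therefore has a quadratic point.

Conversely, take a point of $X_m(L)$ with $[L:K]=2$, and let $\beta\in D(L)$ be its first coordinate. Suppose that $\beta\notin D(K^{\perf})$. Then all points of $C_0(L)$ are constant, so $\nu(P_0\circ\beta)$ is divisible by $N$ in $E_0(\cL)/E_0(\Fbar)$. Both $\nu$ and $F$ are invertible modulo $N$, so $(P_0\circ\beta)^{\sep}$ has degree at least $N^2$. This is impossible for large $T$.

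Hence $\beta$ is an $\F$-embedding $K\to K^{\perf}$. As $g(D)\ge2$, it extends to an automorphism of $K^{\perf}$, and then to one of $\overline K$. Applying the inverse automorphism, we obtain a point of $Y_m$ over the perfect closure of an extension $L'/K$ of degree at most two.

Now apply the Frobenius power $F^{4Tj}$ to all coordinates in $C_0$ and $B_0$. This multiplies every value by $q^j$, so the homogeneous equations of $Y_m$ still hold. On a factor $W$, replace $b$ by $q^jb+\frac{q^j-1}{N}\nu P_0$, and do the same with $P_i$ in place of $\nu P_0$ on a factor $W_i$. For large $j$ the result is a point of $Y_m(L')$. So $m\in\cS$.
\end{proof}

\subsection{Descent obstructions and heights}\label{subsec: descent}
One reason to ask whether an obstruction is the only one is algorithmic. If the obstruction can be exhibited by a finite computation whenever it is present, one can search for a point and for an obstruction in parallel. Our theorems rule out any such obstruction for the varieties considered here.

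\begin{cor}
For the symmetric squares in Theorems \ref{thm: main} and \ref{thm: constant}, with $\cS$ nonrecursive, and for the varieties in Theorem \ref{thm: finite}, the following hold.
\begin{enumerate}
\item The set of those without a $K$-rational point is not recursively enumerable. Hence no obstruction whose presence can always be verified by a finite computation accounts for all of them.
\item Among those with a $K$-rational point, the least height of such a point is not bounded by any computable function of the defining equations.
\end{enumerate}
\end{cor}

\begin{proof}
The varieties with a rational point form a recursively enumerable set, and the points of bounded height can be listed. So the failure of either statement would give a decision procedure.
\end{proof}

We do not address whether the Brauer--Manin obstruction is the only one on the subvarieties themselves. The dimension of our examples is fixed but very large. It would be interesting to know whether quadratic points on surfaces in constant abelian varieties still admit an effective description.

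\end{document}
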